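\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage{times}
\usepackage{fullpage}
\usepackage[linesnumbered,ruled]{algorithm2e}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\Greedy}{\mathrm{Greedy}}
\newcommand{\universe}{\mathsf{U}}
\newcommand{\zi}{\mathbf{z}_{-i}}

\newenvironment{proof}{\noindent{\bf Proof.}}{\hspace*{\fill}$\Box$\par\vspace{2mm}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\title{Combinatorial Auctions without Money, One Bid at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Combinatorial auctions can be run without money if winners are unable to overstate the value of what they receive. Fotakis, Krysta and Ventre proved that, in this model, accepting bids greedily by value is truthful for $k$-minded bidders with private sets and values. They also proved that it approximates the optimal social welfare within $\min\{m,d+1\}$, where $m$ is the number of goods and $d$ is the size of the largest demanded set. Their proof has two unrelated parts, one based on dual fitting and one on a characterization of truthfulness.

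We prove the whole result by one short induction. Both guarantees follow from the same inequality: nobody values an available set above the first accepted bid. The induction also covers coalitions, the fractional optimum and goods in arbitrary supply.
\end{abstract}

\section{Introduction}
Mechanisms usually obtain honest answers by charging for them. Where payments are ruled out, a bidder loses nothing by exaggerating, and the designer needs another way to keep her claims in check. One such way is to inspect the winners once the goods have been handed out.

Fotakis, Krysta and Ventre \cite{FKV} studied this idea for Combinatorial Auctions (CAs), using the model of verification of \cite{KV10}. A bidder may misreport which sets she wants and what they are worth to her. The only restriction is that her bid on the set she actually wins must not exceed its true value. The deterministic upper bound that they single out as their most significant is that the greedy algorithm is then a truthful $\min\{m,d+1\}$-approximation \cite[Theorems 8 and 9]{FKV}.\footnote{All numbering, and all comments on the proofs in \cite{FKV}, refer to the arXiv version of October 2013.} This is the theorem we reprove.

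\subsection{Our contribution}
The greedy algorithm grants the highest bid and then starts over with the remaining bidders and goods. We show that it is enough to analyze this first step. Let $w$ be the highest bid. The step gains $w$ and lowers the optimum by at most $\min\{m,d+1\}\cdot w$. Its winner has no reason to lie, since she gets her favorite set. Nobody else can displace her, since doing so means winning with an inflated bid and being caught. Induction does the rest. The complete proof is in Section~\ref{sec:greedy} and uses nothing but the definitions.

In \cite{FKV}, the ratio is proved by choosing witness goods for the rejected bids, building a dual solution from them, and verifying by cases that it is feasible after scaling. Truthfulness is proved separately, through declaration graphs, a monotonicity characterization, and a comparison of what two runs process before they reach a given bid. One can shorten the first part with a standard exchange or charging argument, but this leaves the second part in place. Our induction replaces both. It needs no linear program, no map from optimal bids to greedy bids and no monotonicity property, and it compares two runs only at their first bid. It also yields the bounds $m$ and $d+1$ from a single count, which avoids a small flaw in the dual construction (Section~\ref{sec:discussion}).

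\subsection{Related work}
The welfare guarantee of greedy selection is classical. Korte and Hausmann \cite{KH78} analyzed it for independence systems, and Mestre \cite{Mes06} did so by an exchange argument for $k$-extendible systems. The welfare half of our induction is that exchange argument applied once, and we claim no novelty for it. Greedy mechanisms for single-minded bidders with payments go back to \cite{LOS}. Lucier and Borodin \cite{LB10} record the ratio $d+1$ for multi-minded bidders. They also exploit the fact that losing bids do not influence a greedy algorithm, which is close in spirit to our incentive step.

Approximate mechanism design without money was put forward in \cite{PT09}. Dughmi and Ghosh \cite{DG10} gave a truthful greedy algorithm for matchings with public values, which is a special case of the algorithm studied here. The observation that verification makes it safe to serve the highest bidder first appears in \cite{FKV}, where it is used to initialize a price-update mechanism. Our point is that the greedy algorithm is just this step repeated, so that the observation proves its truthfulness outright. Removing an agent who gets her favorite outcome and recursing is familiar from serial dictatorship and top trading cycles \cite{Roth82}.

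Later work studies verification for general priority algorithms \cite{FKV18}, the amount of verification needed to replace payments \cite{CKF19}, and agents who can only withhold items \cite{CKKM26}.

\section{Model and preliminaries}
There are $n$ bidders and a set $\universe$ of $m$ goods. The \emph{type} of bidder $i$ is a collection $\mathcal{S}_i$ of at most $k$ non-empty \emph{demanded} sets, together with nonnegative values $v_i(S)$, $S\in\mathcal{S}_i$, that are monotone under inclusion. Her value for an arbitrary $T\subseteq\universe$ is
\begin{equation}\label{eq:val}
v_i(T)=\max\{v_i(S): S\in\mathcal{S}_i,\ S\subseteq T\},
\end{equation}
or $0$ if $T$ contains no demanded set. We write $v_i$ for the type, including its collection. Let $d$ be the largest size of a demanded set of positive value. An \emph{allocation} gives pairwise disjoint, possibly empty, sets $T_i$ to the bidders, and its \emph{social welfare} is $\sum_i v_i(T_i)$.

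Each bidder submits a \emph{declaration} $z_i$, which has the same form as a type. It consists of the \emph{bids} $(i,S,z_i(S))$, one for each declared set $S$. An algorithm $A$ computes an allocation in which bidder $i$ receives $A_i(z_i,\zi)$, either one of her declared sets or $\emptyset$; here $\zi$ lists the declarations of the others. It is a \emph{$\rho$-approximation} if, on truthful declarations, the optimal welfare is at most $\rho$ times the welfare it obtains.

A bidder who receives $T$ \emph{passes verification} if $z_i(T)\le v_i(T)$. The algorithm is \emph{truthful} (without money and with verification) if no lie that passes verification is profitable. That is, for all $i$, $v_i$, $z_i$ and $\zi$, with $T=A_i(z_i,\zi)$,
\begin{equation}\label{eq:truthful}
z_i(T)\le v_i(T)\quad\Longrightarrow\quad v_i(T)\le v_i(A_i(v_i,\zi)).
\end{equation}
Since $\zi$ can be regarded as the types of the other bidders, it suffices to consider one bidder deviating from a truthful profile.

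\paragraph{Known vs unknown bidders}
Bidders are \emph{known} if the collections $\mathcal{S}_i$ are public, and \emph{unknown} if they too can be misreported. We work with unknown bidders, which is the harder case.

\section{Characterization of truthful mechanisms}
The original proof passes through the following property. Ours does not, but we record that the characterization in \cite[Theorems 1 and 2]{FKV} also needs no machinery.

\begin{definition}[\cite{FKV}]
Given $i$, $v_i$, $z_i$ and $\zi$, let $T=A_i(z_i,\zi)$, and let $Q\in\mathcal{S}_i\cup\{\emptyset\}$ be a subset of $T$ with $v_i(Q)=v_i(T)$. Algorithm $A$ is \emph{$k$-set monotone} if $z_i(T)\le v_i(Q)$ always implies $v_i(Q)\le v_i(A_i(v_i,\zi))$. For known bidders one takes $Q=T$, and the property is called \emph{$k$-monotonicity}.
\end{definition}

\begin{proposition}[\cite{FKV}]
An algorithm is truthful for unknown (respectively, known) bidders if and only if it is $k$-set monotone (respectively, $k$-monotone).
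\end{proposition}
\begin{proof}
Replacing $v_i(Q)$ by the equal number $v_i(T)$ turns the definition into \eqref{eq:truthful}.
\end{proof}

\section{Upper bounds for unknown bidders}

\subsection{CAs with single supply}\label{sec:greedy}
Order the bids by decreasing value, breaking ties in favor of the bidder with the smaller index. Equal bids of one bidder are ordered by any rule that depends only on her own declaration.\footnote{This last tie-break is left implicit in \cite{FKV}. If it could depend on the other declarations, another bidder might use it to steer the winner away from a good that she wants herself.} For a set $N$ of bidders and a set $R$ of goods, call a bid $(i,S,x)$ \emph{live} if $i\in N$, $S\subseteq R$ and $x>0$. The mechanism is Algorithm~\ref{alg:greedy}, started with all bidders and all goods.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{The greedy algorithm, $\Greedy(N,R)$.}\label{alg:greedy}
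If there is no live bid, stop.\;
Let $(j,S,w)$ be the first live bid. Award $S$ to $j$.\;
Run $\Greedy(N\setminus\{j\},R\setminus S)$.\;
\end{algorithm}

A bid that is not live never becomes live later. So the algorithm amounts to one scan of the sorted list, accepting every bid that is live when it is reached. This is \cite[Algorithm 5]{FKV}, and it runs in polynomial time.

\begin{theorem}[\cite{FKV}]\label{thm:main}
For CAs with unknown $k$-minded bidders, Algorithm~\ref{alg:greedy} is a $\min\{m,d+1\}$-approximation and is truthful without money and with verification.
\end{theorem}

\begin{proof}
Fix a truthful profile and let $\rho=\min\{m,d+1\}$. We prove both claims for every $\Greedy(N,R)$ by induction on $|N|$. If no bid is live, in particular if $N=\emptyset$, then every subset of $R$ is worthless to every bidder in $N$, and both claims are trivial. Otherwise let $(j,S,w)$ be the first live bid, and put $N'=N\setminus\{j\}$ and $R'=R\setminus S$. By \eqref{eq:val}, any positive value $v_i(T)$ with $i\in N$ and $T\subseteq R$ is the value of a live bid of $i$. Hence
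\begin{equation}\tag{$*$}\label{eq:top}
v_i(T)\le w\quad\text{for all $i\in N$ and $T\subseteq R$, with strict inequality if $i<j$.}
\end{equation}

\noindent\emph{Approximation.} Write $\OPT$ and $\ALG$ for the optimal and the greedy welfare. In an optimal allocation of $R$ to $N$, cancel the set of $j$ and every set that meets $S$. The sets are disjoint, so at most $\min\{m,|S|+1\}\le\rho$ non-empty sets are cancelled, and by \eqref{eq:top} each is worth at most $w$. What remains is an allocation of $R'$ to $N'$. By induction,
\[
\OPT(N,R)\le\rho w+\OPT(N',R')\le\rho w+\rho\,\ALG(N',R')=\rho\,\ALG(N,R).
\]

\noindent\emph{Truthfulness.} Bidder $j$ obtains value $w$, so by \eqref{eq:top} she cannot gain. Suppose that $i\in N'$ lies and passes verification. If the first live bid were now a bid $(i,T,x)$ of hers, she would win $T$, and so $x\le v_i(T)$. But then \eqref{eq:top} places this bid after $(j,S,w)$, a contradiction. Thus $(j,S,w)$ is still first. With or without the lie, the set of $i$ is therefore decided by $\Greedy(N',R')$, where by induction she does not gain.
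\end{proof}

The next two statements follow from the same induction; see Appendix~\ref{app}. The first shows that dropping duality loses nothing, since a dual solution would bound the fractional optimum as well.

\begin{proposition}\label{prop:lp}
The ratio $\min\{m,d+1\}$ also holds against the optimum of the linear programming relaxation.
\end{proposition}

\begin{proposition}\label{prop:group}
No non-empty group of bidders can misreport to Algorithm~\ref{alg:greedy} so that all its members pass verification and all are strictly better off.
\end{proposition}

\subsection{CAs with arbitrary supply of goods}
Suppose now that each good has its own number of copies, and that a bidder can use at most one copy of each. Let $R$ be the multiset of remaining copies. Read $S\subseteq R$ as saying that each good of $S$ has a copy left, and $R\setminus S$ as removing one copy of each.

\begin{proposition}\label{prop:supply}
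Theorem~\ref{thm:main} holds for arbitrary supplies, with $m$ the number of distinct goods.
\end{proposition}

\subsection{Discussion}\label{sec:discussion}
The dual solution in \cite{FKV} spreads each accepted bid evenly over its witness goods and multiplies the resulting prices by $\min\{d,m-1\}$. When $d=m$, this solution can be infeasible. Take $\universe=\{a,b\}$, and let bidders $1$, $2$ and $3$ bid $1$ for $\{a,b\}$, $\{a\}$ and $\{b\}$, respectively. Bidder $1$ wins, both goods are witnesses of price $1/2$, and the multiplier is $1$. The dual constraint of bidder $2$ then reads $1/2\ge1$. The theorem is unaffected, and in the proof above $d=m$ is not a special case.

We have not revisited the price-update mechanisms, the randomized mechanisms or the lower bounds of \cite{FKV}. In particular, we make no claim about the conjecture stated there, that every deterministic truthful mechanism has ratio $\Omega(m)$.

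\appendix
\section{Postponed proofs}\label{app}
We keep the induction, the base case and the notation of the proof of Theorem~\ref{thm:main}.

\subsection{Proof of Proposition~\ref{prop:lp}}
\begin{proof}
The relaxation for $(N,R)$ has a variable $x_{i,T}\ge0$ for each $i\in N$ and each $T\in\mathcal{S}_i$ with $T\subseteq R$. It maximizes $\sum v_i(T)x_{i,T}$, subject to a total mass of at most $1$ on each bidder and on each good. In an optimal solution, set to zero the variables of $j$ and those whose set meets $S$. The mass removed is at most $|S|+1$, by the constraints of $j$ and of the goods in $S$. It is also at most $m$, by summing the constraints of all goods. By \eqref{eq:top} the objective drops by at most $\rho w$. What remains is feasible for $(N',R')$, so induction applies.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:group}}
\begin{proof}
Suppose that $C\subseteq N$ is such a group. Bidder $j$ cannot gain, so $j\notin C$ and her bid $(j,S,w)$ is still present. As before, no member of $C$ can make the first live bid and pass verification. So $(j,S,w)$ is still first, and $C$ is such a group for $\Greedy(N',R')$, contrary to the induction hypothesis.
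\end{proof}

\subsection{Proof of Proposition~\ref{prop:supply}}
\begin{proof}
Inequality \eqref{eq:top} and the proof of truthfulness are unchanged. For the ratio, first cancel the optimal set of $j$, if it is non-empty. Then consider the goods $e\in S$ in turn. If no cancelled set contains $e$ but some remaining set does, cancel one such set. At most $|S|+1$ sets are cancelled. Each contains a good that lies in no previously cancelled set, so there are also at most $m$ of them. Every good of $S$ has now either had a copy released or is not used at all. Hence what remains is an allocation of $R'$ to $N'$, and the same chain of inequalities completes the induction.
\end{proof}

\end{document}
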